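# A short proof of downward categoricity for abstract classes with amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak K$ be an abstract elementary class with amalgamation which is categorical in $\lambda^+$. Shelah proved that $\mathfrak K$ is then categorical in every cardinal between the second Hanf number and $\lambda^+$. We give a short proof in ZFC. It uses no form of tameness and no extension theory for non-splitting types.

## Annotated Content

**§0 Introduction**

[We state the theorem, compare proofs, and quote the background.]

**§1 Stability and E.M. Models**

[Categoricity gives stability, and suitable E.M. models are saturated.]

**§2 Unions of Saturated Models**

[We count types twice, and deduce that saturation is preserved by unions of chains.]

**§3 Diverging Pairs**

[Two extensions of a model diverge if their new elements have no type in common. For saturated models this does not happen in $\lambda$. Hence it happens only boundedly below the first Hanf number.]

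**§4 Categoricity**

[Where there is no diverging pair, saturation goes up by one cardinal. The theorem follows.]

## §0 Introduction

Throughout, $\mathfrak K$ is an abstract elementary class with vocabulary $\tau$, and $\kappa=LS(\mathfrak K)\ge|\tau|+\aleph_0$. Let $h(\theta)=\beth_{(2^\theta)^+}$. Our aim is the main theorem of [Sh:394].

**0.1 Theorem** (Shelah). *Assume $\mathfrak K$ has amalgamation and is categorical in $\lambda^+$, where $\lambda\ge h(\kappa)$. Then for some $\chi\in[\kappa,h(\kappa))$, the class $\mathfrak K$ is categorical in every $\nu$ with $h(\chi)\le\nu\le\lambda^+$. In particular, it is categorical in every $\nu$ with $h(h(\kappa))\le\nu\le\lambda^+$.*

The proof in [Sh:394], presented in Baldwin's book [Ba], goes through *weak tameness*: types over saturated models are determined by their small restrictions. With this and the theory of splitting, one follows a single minimal type through all cardinals up to $\lambda$ and shows that it has no Vaughtian pair. A refined omitting types theorem starts the final induction. Vasey [Va1] gave a second proof, by good frames and orthogonality, which also rests on weak tameness.

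Stronger transfers need much more machinery. Under the weak GCH, Vasey [Va2] removes the successor hypothesis and lowers the threshold to $h(\kappa)$. The recent preprint [OAI] presents a proof of eventual categoricity for all abstract elementary classes, with no numerical threshold; see also the announcement [Es]. We use none of these results.

Here we do not follow a type from one cardinal to another. We transfer only the following statement about a cardinal $\mu$:

$(*)_\mu$ among saturated models of cardinality $\mu$, any two proper extensions of a model $M$ realize a common non-algebraic type over $M$.

Its failure says only that certain types are *different*. Types which differ over a model still differ over any larger one, so Morley's method carries a failure up to $\lambda$ with no need for tameness (3.3). In $\lambda$, categoricity rules out a failure (3.2). Finally, $(*)_\mu$ is enough to pass from $\mu$-saturation to $\mu^+$-saturation (4.1). We obtain $(*)_\mu$ from a point below $h(\kappa)$ onward, so the ordinary omitting types theorem starts the induction.

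Several ingredients are not new. (Item numbers for [Sh:394] are those of the arXiv version.)

- The statement $(*)_\mu$ is a relative of weak uni-dimensionality for good frames; see [Sh:h, III §2] and [Va1].
- The arguments of §1 are standard; compare [Sh:394, 1.7, 6.8].
- Claim 2.1 is the tree argument of [Sh:394, 3.3], stated so that it also gives a minimal type. Claim 2.2 is the usual derivation of instability from an order.
- Lemma 2.3 is essentially [Sh:394, 6.7, 9.5]; see also [Ba, Ch. 15] and [VD]. We prove it directly from 2.1 and 2.2, without limit models.
- The chains in 3.2 and 4.1 adapt steps $(*)_8$ and $(*)_{11}$ in the proof of [Sh:394, 9.7]. Preserving saturation under Morley's method by naming an E.M. presentation is the idea of step $(*)_9$ there.

What we add is the transfer of $(*)_\mu$, and the observation that it makes the rest of the theory unnecessary.

We write $\le$ for $\le_{\mathfrak K}$. "Model", "submodel" and "embedding" of models are meant in the sense of $\mathfrak K$. Types are Galois types of single elements over models: $a_1\in N_1\ge M$ and $a_2\in N_2\ge M$ have the same type over $M$ if some embeddings of $N_1,N_2$ over $M$ into a common model identify them. For $\mu>\kappa$, a model is *$\mu$-saturated* if it realizes all types over its submodels of cardinality $<\mu$. It is *saturated* if this holds with $\mu$ its cardinality.

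We quote four classical facts, none of which involves categoricity. All can also be found in [Ba].

**0.2 Fact** ([Sh:88]). 1) The union of a $\le$-directed family of models is a model. It extends each member, and is a submodel of any common extension of the members.

2) Every model has an expansion by $\kappa$ functions, in a fixed vocabulary, such that each non-empty subset closed under these functions is a submodel.

**0.3 Fact** (Morley's method; [Mo], [Sh:c, VII §5]). Let $\theta$ be infinite, and let $\mathcal A$ be a set of structures in a vocabulary of cardinality $\le\theta$. Suppose that in each of them the predicate $I$ is linearly ordered by the relation $<$, and that $\sup_{A\in\mathcal A}|I^A|\ge h(\theta)$. Then for every infinite linear order $L$ there is a structure $B$, generated by a copy of $L$ in $(I^B,<)$, each of whose finitely generated substructures is isomorphic to a substructure of a member of $\mathcal A$.

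**0.4 Fact** (E.M. models; from 0.2 and 0.3). If $\mathfrak K$ has a model of cardinality $\ge h(\kappa)$, then there is $\Phi$ proper for linear orders, with $\tau\subseteq\tau(\Phi)$ and $|\tau(\Phi)|\le\kappa$, such that:

(a) $E(I):=EM(I,\Phi)\restriction\tau$ is a model, of cardinality $|I|$ when $|I|\ge\kappa$;

(b) $I\subseteq J$ implies $E(I)\le E(J)$.

We identify $I$ with the skeleton. So the elements of $E(I)$ are the values $\sigma(\bar t)$ of $\tau(\Phi)$-terms at finite tuples from $I$, and an order embedding $\pi$ induces the embedding $\sigma(\bar t)\mapsto\sigma(\pi\bar t)$, which we also call $\pi$. In particular:

$(\otimes)$ for $X\subseteq I$, the type of $\sigma(\bar t)$ over $E(X)$ depends only on $\sigma$ and on the quantifier-free order type of $\bar t$ over $X$, and not on $I$.

**0.5 Fact** (saturated models are model-homogeneous; [Sh:300], [Sh:h, II.1.14]). Assume amalgamation and joint embedding. Any two saturated models of the same cardinality $\mu>\kappa$ are isomorphic. Moreover, any isomorphism between submodels of them of cardinality $<\mu$ extends to an isomorphism between them.

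We use 0.3 in the following form.

**0.6 Conclusion.** *In 0.3, assume also that $\kappa\le\theta\le|L|$, that each $A\restriction\tau$ is a model, and that each of finitely many predicates $U$ names a non-empty submodel of each $A\restriction\tau$. Then there is a structure $B$ of cardinality $|L|$ such that:*

*(a) $L$ embeds into $(I^B,<)$;*

*(b) $B\restriction\tau$ is a model, and each $U^B$ is a submodel of it;*

*(c) every finite subset of $B$ lies in some $B_0\prec B$ which has an elementary embedding into a member of $\mathcal A$. On $\tau$-reducts, both this map and the inclusion of $B_0$ in $B$ are embeddings of models.*

*In particular, $B$ satisfies every first order sentence true throughout $\mathcal A$.*

*Proof.* Add to each $A$ the functions of 0.2(2) for $A\restriction\tau$. Under separate names, add those for each $U^A$, extended arbitrarily to $A$. Add Skolem functions, and apply 0.3.

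Let $B_0\subseteq B_1$ be finitely generated substructures of $B$, and map $B_1$ isomorphically into some $A$. The images of both are elementary in $A$, and their $\tau$-reducts and $U$-parts are submodels of $A\restriction\tau$. So $B_0\prec B_1$, and by coherence $B_0\restriction\tau\le B_1\restriction\tau$ and $U^{B_0}\le U^{B_1}\le B_1\restriction\tau$. Now take directed unions, using 0.2(1). $\square_{0.6}$

## §1 Stability and E.M. Models

**1.1 Hypothesis.** From now on $\mathfrak K$ and $\lambda$ are as in 0.1, $\mathfrak K$ has joint embedding, and $\Phi,E$ are as in 0.4.

Assuming joint embedding loses nothing. [Why? By amalgamation, being embeddable in a common model is an equivalence relation. Each of its classes is an abstract elementary class with amalgamation and joint embedding, for which $\kappa$ is still a Löwenheim–Skolem bound; we never use the minimality of $\kappa$. By 0.4, a class with a model of cardinality $\ge h(\kappa)$ has one of cardinality $\lambda^+$. So there is exactly one such class, and we restrict to it.]

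**1.2 Claim.** *1) Every model of cardinality $\le\lambda^+$ has an extension of cardinality $\lambda^+$.*

*2) (Stability.) If $\kappa\le\theta\le\lambda$, there are at most $\theta$ types over any model of cardinality $\le\theta$.*

*3) Every model of cardinality $\lambda^+$ is saturated.*

*Proof.* 1) Embed it jointly with $E(\lambda^+)$ and use the Löwenheim–Skolem axiom.

2) Suppose there are $\theta^+$ types over $M$, where $\|M\|\le\theta$. By amalgamation and (1), some extension of cardinality $\lambda^+$ realizes $\theta^+$ of them. By categoricity we may take it to be $E(\lambda^+)$. Then $M\le E(X)$ for some $X\subseteq\lambda^+$ of cardinality $\theta$. As $X$ is well ordered, finite tuples have only $\theta$ order types over $X$. This contradicts $(\otimes)$.

3) By (2), there is a chain of length $\lambda^+$ of models of cardinality $\lambda$ in which all types over each member are realized in the next. Its union is saturated of cardinality $\lambda^+$. Use categoricity. $\square_{1.2}$

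**1.3 Convention.** Let $\mathfrak C=E(\lambda^+)$. By 1.2, every model of cardinality $\le\lambda^+$ embeds into $\mathfrak C$. By 1.2 and 0.5, for $M\le\mathfrak C$ of cardinality $\le\lambda$:

(a) every extension of $M$ of cardinality $\le\lambda^+$ embeds into $\mathfrak C$ over $M$;

(b) every embedding of $M$ into $\mathfrak C$ extends to an automorphism of $\mathfrak C$;

(c) the types over $M$ correspond to the orbits of $\operatorname{Aut}(\mathfrak C/M)$ on $\mathfrak C$.

"Automorphism" means automorphism of $\mathfrak C$.

**1.4 Claim.** *Let $\kappa<\mu\le\lambda$. If the linear order $I$ has cardinality $\mu$ and contains a copy of the ordinal $\mu$, then $E(I)$ is saturated.*

*Proof.* It suffices to realize each type $p$ over $E(X)$, where $X\subseteq I$ and $\kappa\le|X|=\theta<\mu$. Take an increasing sequence of length $\theta^+$ in $I$. A final segment of it avoids $X$ and lies in a single cut of $X$. Let $X'$ be $X$ with a copy of $\lambda^+$ inserted in this cut. By 1.2(3), some $\sigma(\bar t)\in E(X')$ realizes $p$. Replace the entries of $\bar t$ outside $X$ by members of the final segment, in the same order. By $(\otimes)$ we get a realization of $p$ in $E(I)$. $\square_{1.4}$

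**1.5 Claim.** *Let $\kappa\le\theta<\mu\le\lambda$, and let $M$ be $\theta^+$-saturated with $\|M\|\ge\mu$. Then every subset of $M$ of cardinality $\le\mu$ lies in a $\theta^+$-saturated submodel of $M$ of cardinality $\mu$.*

*Proof.* By stability in $\mu$, choose an increasing chain $\langle M_i:i<\theta^+\rangle$ of submodels of $M$ of cardinality $\mu$, containing the given set, such that $M_{i+1}$ realizes every type over $M_i$ realized in $M$. A submodel $N$ of the union with $\|N\|\le\theta$ lies in some $M_i$. Every type over $N$ is realized in $M$, hence in $M_{i+1}$. $\square_{1.5}$

## §2 Unions of Saturated Models

**2.1 Claim.** *Let $\kappa\le\theta\le\lambda$ and $a\in\mathfrak C$. Let $\mathcal X$ be a non-empty family of submodels of $\mathfrak C$ of cardinality $\theta$, closed under unions of increasing chains of length $\le\theta$. Then there is $M\in\mathcal X$ such that:*

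*if $M\le M_0,M_1\in\mathcal X$, then every isomorphism $M_0\to M_1$ over $M$ extends to an automorphism fixing $a$.*

*Proof.* Suppose not. Let $\rho$ be the least cardinal with $2^\rho>\theta$, so $\rho\le\theta$ and $|{}^{<\rho}2|\le\theta$. For $\eta\in{}^{\le\rho}2$ we choose $M_\eta\in\mathcal X$ and an embedding $g_\eta:M_\eta\to\mathfrak C$, both increasing and continuous along branches.

Start with any member of $\mathcal X$ and its identity map. Given $M_\eta$, take $M_{\eta0},M_{\eta1}\in\mathcal X$ extending it and an isomorphism $f_\eta:M_{\eta0}\to M_{\eta1}$ over $M_\eta$ which extends to no automorphism fixing $a$. Extend $g_\eta$ to an embedding $g_{\eta1}$ of $M_{\eta1}$, and put $g_{\eta0}=g_{\eta1}f_\eta$.

Let $N\le\mathfrak C$ have cardinality $\theta$ and contain the range of $g_\eta$ for every $\eta\in{}^{<\rho}2$. For each $\xi\in{}^\rho2$, extend $g_\xi$ to an automorphism $\hat g_\xi$. By stability there are $\xi\ne\zeta$ and $u\in\operatorname{Aut}(\mathfrak C/N)$ with $u\hat g_\xi(a)=\hat g_\zeta(a)$. Without loss of generality, for some $\eta$, $\xi$ extends $\eta0$ and $\zeta$ extends $\eta1$. Then $\hat g_\zeta^{-1}u\hat g_\xi$ extends $f_\eta$ and fixes $a$, a contradiction. $\square_{2.1}$

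**2.2 Claim.** *Let $X=X_0+X_1$ be a linear order of cardinality $\le\lambda$, with $X_0$ infinite. Let $\bar s$ be a tuple from $X_0$ and $\bar t$ an increasing tuple of new points. The type of $\sigma(\bar s,\bar t)$ over $E(X)$ is the same whether computed in $E(X_0+\bar t+X_1)$ or in $E(X_0+X_1+\bar t)$.*

*Proof.* Let $Y$ be a linear order of cardinality $\le\lambda$ with more than $\lambda$ initial segments. [For instance, take the eventually zero members of ${}^\rho2$, ordered lexicographically, where $\rho$ is least with $2^\rho>\lambda$.] Put
$$Z=X_0+\sum_{y\in Y}X_1^y,$$
where each $X_1^y$ is a copy of $X_1$.

For an initial segment $D$ of $Y$, insert $\bar t$ after $X_0$ and the copies indexed by $D$, and before the other copies. Let $p_D$ be the resulting type of $\sigma(\bar s,\bar t)$ over $E(Z)$. Its restriction to $E(X_0+X_1^y)$ is the copy of the first type in the claim if $y\notin D$, and of the second if $y\in D$. If these two types differed, the $p_D$ would be pairwise distinct, contradicting stability in $\lambda$. $\square_{2.2}$

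**2.3 Lemma.** *Let $\kappa\le\theta<\lambda$. The union of an increasing chain $\langle M_i:i<\delta\rangle$ of $\theta^+$-saturated submodels of $\mathfrak C$ is $\theta^+$-saturated.*

*Proof.* Let $N$ be a submodel of the union with $\|N\|\le\theta$. We must realize every type over $N$ in the union. We may assume that $\delta$ is an infinite regular cardinal. We may also assume $\delta\le\theta$, since otherwise $N$ lies in some $M_i$.

Each $M_i$ has cardinality $>\theta$, since otherwise it would realize every type over itself, contradicting 1.2(1). By 1.4, $E(\theta^+)$ is saturated. So 1.5 and 0.5 give:

$(*)_1$ $E(\theta^+)$ embeds into $M_i$. The embedding can be chosen to extend any given embedding $E(\beta)\to M_i$ with $\beta<\theta^+$, and to have any given $\theta$ elements of $M_i$ in its range.

Let $W$ be the interval $[\theta^+,\theta^++\omega)$ of $\lambda^+$. For each $a\in E(\theta^+\cup W)$, apply 2.1 to the family of all submodels of $E(\theta^+)$ of cardinality $\theta$, obtaining a model $M^a$. Let $D$ be the set of $\beta\in[\theta,\theta^+)$ such that $M^a\le E(\beta)$ for all $a\in E(\beta\cup W)$. Closing off in $\omega$ steps shows that $D$ is unbounded in $\theta^+$. We have:

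$(*)_2$ if $\beta\in D$ and $a\in E(\beta\cup W)$, and $E(\beta)\le N_0,N_1\le E(\theta^+)$ with $N_0,N_1$ of cardinality $\theta$, then every isomorphism $N_0\to N_1$ over $E(\beta)$ maps $\operatorname{tp}(a/N_0)$ to $\operatorname{tp}(a/N_1)$.

By induction on $i<\delta$, choose increasing $\beta_i\in D$ and increasing embeddings $g_i:E(\beta_i)\to M_i$ such that the range of $g_i$ contains $N\cap M_i$. [At stage $i$, apply $(*)_1$ to the union of the earlier maps, and restrict to a large enough $\beta_i\in D$.] Let $\beta=\sup_i\beta_i<\theta^+$. Extend $\bigcup_i g_i$ to an automorphism, and apply its inverse to $N$ and to the chain. Thus without loss of generality
$$E(\beta_i)\le M_i\ \text{ for all } i<\delta,\qquad N\le E(\beta).$$
Enlarging $N$, we may assume $N=E(\beta)$.

Let $p$ be a type over $N$. It is realized in $\mathfrak C$ by some $a=\sigma(\bar s,\bar t)$, with $\bar s$ from $\beta$ and $\bar t$ increasing from $\lambda^+\setminus\beta$. By $(\otimes)$ we may take $\bar t$ from $W$. Fix $i$ such that $\bar s$ is from $\beta_i$. We shall realize $p$ in $M_i$.

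By $(*)_1$ and 1.3(b), as $\theta^+\le\lambda$, there is an automorphism $f$ over $E(\beta_i)$ mapping $E(\theta^+)$ into $M_i$. Put $N'=f^{-1}(N)$, and choose $X$ of cardinality $\theta$ with $\beta_i\subseteq X\subseteq\lambda^+$ and $N'\le E(X)$. Choose an increasing tuple $\bar t'$ from $\theta^+$, of the same length as $\bar t$ and above $X\cap\theta^+$. Put $b=\sigma(\bar s,\bar t')\in E(\theta^+)$.

Let $\pi$ be the order isomorphism of $X$ onto an ordinal $\gamma<\theta^+$. It is the identity on $\beta_i$. By 2.2, moving $\bar t'$ above all of $X$ does not change $\operatorname{tp}(b/E(X))$. As $\bar t$ lies above $\gamma$, it follows that $\pi$ maps $\operatorname{tp}(b/E(X))$ to $\operatorname{tp}(a/E(\gamma))$. Restricting,
$$\pi\bigl(\operatorname{tp}(b/N')\bigr)=\operatorname{tp}(a/\pi N').$$
Now $f\pi^{-1}:\pi N'\to N$ is an isomorphism over $E(\beta_i)$ between submodels of $E(\theta^+)$. By $(*)_2$ it maps $\operatorname{tp}(a/\pi N')$ to $\operatorname{tp}(a/N)=p$. Hence $f(\operatorname{tp}(b/N'))=p$. That is, $f(b)\in M_i$ realizes $p$. $\square_{2.3}$

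**2.4 Conclusion.** *Let $\kappa<\mu\le\lambda$.*

*1) The saturated submodels of $\mathfrak C$ of cardinality $\mu$ are closed under unions of increasing chains of length $<\mu^+$.*

*2) If $M\le\mathfrak C$ is $\mu$-saturated and $\|M\|\ge\mu$, then every subset of $M$ of cardinality $\le\mu$ lies in a saturated submodel of $M$ of cardinality $\mu$.*

*Proof.* 1) Apply 2.3 to each $\theta\in[\kappa,\mu)$.

2) By 1.5, build an increasing chain of length $\mu$ of submodels of $M$ of cardinality $\mu$, containing the set, such that for each $\theta\in[\kappa,\mu)$ cofinally many members are $\theta^+$-saturated. By 2.3 its union is saturated. $\square_{2.4}$

## §3 Diverging Pairs

**3.1 Definition.** Two proper extensions $N_1,N_2$ of $M$ *diverge over $M$* if no element of $N_1\setminus M$ has the same type over $M$ as an element of $N_2\setminus M$.

Let $S$ be the set of cardinals $\mu\in(\kappa,\lambda]$ for which this happens with $M,N_1,N_2$ all saturated of cardinality $\mu$. So $S$ is the set where $(*)_\mu$ of §0 fails.

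**3.2 Claim.** $\lambda\notin S$.

*Proof.* Fix $a\in\mathfrak C\setminus E(\lambda)$. Let $\mathcal X$ be the family of saturated submodels of $\mathfrak C$ of cardinality $\lambda$ which do not contain $a$. By 1.4 and 2.4(1), Claim 2.1 applies. Let $M^*$ be the model it gives, and let $p=\operatorname{tp}(a/M^*)$. Then $M^*$ omits $p$, and:

$(*)$ if $M^*\le M\le\mathfrak C$ with $M$ saturated of cardinality $\lambda$, then any two realizations $b_0,b_1\in\mathfrak C\setminus M$ of $p$ have the same type over $M$.

[Why? Take $g_\ell\in\operatorname{Aut}(\mathfrak C/M^*)$ with $g_\ell(b_\ell)=a$. Then $g_0M,g_1M\in\mathcal X$, so $g_1g_0^{-1}\restriction g_0M$ extends to an automorphism $u$ fixing $a$. Now $g_1^{-1}ug_0$ is the identity on $M$ and maps $b_0$ to $b_1$.]

Suppose $\lambda\in S$. We build a strictly increasing continuous chain $\langle M_\alpha:\alpha<\lambda^+\rangle$ of saturated submodels of $\mathfrak C$ of cardinality $\lambda$, all omitting $p$. Start with $M^*$, and use 2.4(1) at limits.

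Given $M_\alpha$, by uniqueness of saturated models it has saturated extensions $N_1,N_2$ of cardinality $\lambda$ which diverge over it. By 1.3(a) we may take both inside $\mathfrak C$. If both realized $p$, the realizations would lie outside $M_\alpha$, so by $(*)$ they would have the same type over $M_\alpha$. Hence one of $N_1,N_2$ omits $p$, and we take it as $M_{\alpha+1}$.

The union of the chain has cardinality $\lambda^+$ and omits $p$, contradicting 1.2(3). $\square_{3.2}$

**3.3 Main Claim.** $\sup S<h(\kappa)$.

*Proof.* Assume $\sup S\ge h(\kappa)$. We show that $\lambda\in S$, contradicting 3.2.

We index our models by ordered fields, for the following reason:

$(*)$ an ordered field embeds, as a linear order, into each of its non-empty open intervals.

[Why? Compose $x\mapsto x/(1+|x|)$ with an increasing affine map.]

By compactness there is an ordered field $F$ generated by an increasing sequence of length $\lambda$. For $\mu\in S$, let $F_\mu$ be the subfield generated by the first $\mu$ terms. By 1.4, $E(F_\mu)$ is the saturated model of cardinality $\mu$. So it has two diverging extensions, each isomorphic to it. Since $E(F_\mu+\lambda^+)\cong\mathfrak C$, we may take both to be submodels of $E(F_\mu+\lambda^+)$.

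Let $A_\mu$ be the expansion of the $\tau(\Phi)$-structure $EM(F_\mu+\lambda^+,\Phi)$ by:

(i) predicates $I,J$ for the two summands of the skeleton, the order $<$ of the skeleton, and the field operations on $I$;

(ii) predicates $M,N_1,N_2$ for $E(F_\mu)$ and its two diverging extensions;

(iii) the graphs of $\tau$-isomorphisms from $M$ onto $N_1$ and onto $N_2$.

Apply 0.6 to $\{A_\mu:\mu\in S\}$, with $\theta=\kappa$, $L=F$ and the predicates $M,N_1,N_2$. We get $B$ of cardinality $\lambda$.

By 0.6(c), increasing tuples from $I^B+J^B$ have the quantifier-free types prescribed by $\Phi$, and every element of $B$ is the value of a $\tau(\Phi)$-term at such a tuple. For the same reason, $M^B$ consists exactly of the values of terms at tuples from $I^B$. So we may identify
$$B\restriction\tau=E(I^B+J^B),\qquad M^B=E(I^B).$$
Also $I^B$ is an ordered field of cardinality $\lambda$ containing a copy of the order $F$. By 1.4, $M^B$ is saturated. The models $N_1^B,N_2^B$ are proper extensions of $M^B$ by 0.6(b) and coherence, and are isomorphic to it by (iii). It remains to show that they diverge.

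Let $c_\ell\in N_\ell^B\setminus M^B$ for $\ell=1,2$. Write $c_\ell=\sigma_\ell(\bar s,\bar t)$, with $\bar s$ increasing from $I^B$ and $\bar t$ increasing from $J^B$. By 0.6(c) there are $\mu\in S$ and increasing tuples $\bar s'$ from $F_\mu$ and $\bar t'$ from $J^{A_\mu}$ such that
$$c'_\ell:=\sigma_\ell(\bar s',\bar t')\in N_\ell^{A_\mu}\setminus E(F_\mu)\qquad(\ell=1,2).$$
Hence $c_1',c_2'$ have different types over $E(F_\mu)$.

By $(*)$, each of the open intervals into which $\bar s$ divides $I^B$ contains a copy of the order $F_\mu$. So there is an order embedding $\pi:F_\mu\to I^B$ with $\pi\bar s'=\bar s$. Extend it by $\pi\bar t'=\bar t$. The induced embedding of $E(F_\mu+\bar t')$ into $B\restriction\tau$ maps $c'_\ell$ to $c_\ell$, and maps $E(F_\mu)$ onto a submodel of $M^B$. Therefore $c_1,c_2$ have different types over that submodel, and so over $M^B$. $\square_{3.3}$

## §4 Categoricity

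**4.1 Claim.** *Let $\mu\in(\kappa,\lambda]\setminus S$. If $M\le\mathfrak C$ is $\mu$-saturated and $\|M\|>\mu$, then $M$ is $\mu^+$-saturated.*

*Proof.* Suppose $M$ omits $\operatorname{tp}(a/P_0)$, where $a\in\mathfrak C$, $P_0\le M$ and $\|P_0\|\le\mu$. By 2.4(2) we may enlarge $P_0$ to be saturated of cardinality $\mu$. We choose $P_i,Q_i,f_i$ for $i<\mu^+$, increasing and continuous in $i$, such that:

(a) $P_i\le Q_i\le\mathfrak C$, both $P_i$ and $Q_i$ are saturated of cardinality $\mu$, and $a\in Q_0$;

(b) $f_i$ embeds $P_i$ into $M$, and $f_0$ is the identity;

(c) $P_{i+1}$ contains an element of $Q_i\setminus P_i$.

We get $Q_0$ from 2.4(2), and use 2.4(1) at limits.

Suppose stage $i$ is given. Then $a\notin P_i$, as otherwise $f_i(a)\in M$ would realize $\operatorname{tp}(a/P_0)$. So $Q_i$ is a proper extension of $P_i$. Extend $f_i$ to an automorphism $f$. Since $\|M\|>\mu$, 2.4(2) gives a saturated $R\le M$ of cardinality $\mu$ properly extending $f(P_i)$.

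As $\mu\notin S$, the models $Q_i$ and $f^{-1}(R)$ do not diverge over $P_i$. So some $g\in\operatorname{Aut}(\mathfrak C/P_i)$ maps an element of $Q_i\setminus P_i$ into $f^{-1}(R)$. Put
$$P_{i+1}=(fg)^{-1}(R),\qquad f_{i+1}=fg\restriction P_{i+1},$$
and choose $Q_{i+1}\supseteq Q_i\cup P_{i+1}$ by 2.4(2). This completes the construction.

Let $P=\bigcup_{i<\mu^+}P_i$. Each $P\cap Q_i$ has cardinality $\mu$, so there is a limit $\delta<\mu^+$ with $P\cap Q_i\subseteq P_\delta$ for all $i<\delta$. By continuity $P\cap Q_\delta=P_\delta$, contradicting (c) at $\delta$. $\square_{4.1}$

**4.2 Claim.** *If $\kappa\le\chi\le\lambda$, then every model $M$ of cardinality $\ge h(\chi)$ is $\chi^+$-saturated.*

*Proof.* Suppose $M$ omits a type $p$ over $N\le M$, where without loss of generality $\|N\|=\chi$. Expand $M$ by a predicate $U$ for $N$, constants for the elements of $N$, a predicate $I$ for the whole universe, and a linear order. Apply 0.6 to this one structure, with $\theta=\chi$ and $L=\lambda^+$.

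By 0.6(c), $U^B$ consists of the constants, so we may identify it with $N$. By 0.6(b), $N\le B\restriction\tau$. By 0.6(c) again, every element of $B$ has the same type over $N$ as some element of $M$. So $B\restriction\tau$ is a model of cardinality $\lambda^+$ omitting $p$, contradicting 1.2(3). $\square_{4.2}$

**Proof of Theorem 0.1.** Let $\chi=\max(\kappa,\sup S)$. By 3.3, $\chi<h(\kappa)$. Let $h(\chi)\le\nu\le\lambda$, and let $M$ be a model of cardinality $\nu$. Without loss of generality $M\le\mathfrak C$.

We show by induction on the cardinal $\mu\in[\chi^+,\nu]$ that $M$ is $\mu$-saturated. For $\mu=\chi^+$ this is 4.2. At limit cardinals it follows from the definition. The step from $\mu<\nu$ to $\mu^+$ is 4.1, since $\mu>\chi$ implies $\mu\notin S$.

So every model of cardinality $\nu$ is saturated. There is one, namely $E(\nu)$, and by 0.5 it is unique up to isomorphism. $\square_{0.1}$
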